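\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\tN}{\widehat{\mathcal{N}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\title{Information Aggregation and Rationalizable Networks:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{nsss} prove that, in sequential social learning, a network is the unique best one for the last agent in some informational environment exactly when she observes all earlier agents. This paper gives a short and elementary proof. The environment is written in closed form, with four signals for each earlier agent and one small parameter. Networks are then ranked by a polynomial in that parameter, and its two lowest coefficients single out the target network. No genericity argument and no hierarchy of perturbations is needed. A variant of the proof shows that the characterization remains true when all agents share the prior $1/2$.
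\end{abstract}

\section{Introduction}

A decision maker who acts last often relies on the choices of those before her. How much these choices tell her depends on who could see whom when they were made. Which patterns of observation can serve her best? Can any be ruled out without knowing the agents' information?

\citet{nsss}, henceforth NSSS, answer both questions. They call a network \emph{rationalizable} if, for some priors and information structures, the last agent strictly prefers it to every other network. Their main theorem says that the only requirement is that she observe everyone. The links among her predecessors may be arbitrary.

The difficult direction is to build an environment for a given target network. NSSS build it one agent at a time, in an argument that takes six lemmas. At each step they add a test signal for the last agent, perturb the environment generically to keep all likelihood ratios distinct, and bound the damage to the earlier comparisons. A second stage handles the links into the last agent.

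We prove the same theorem, stated below as Theorem~\ref{thm:main}, by a direct computation. Each predecessor usually receives a strong signal, which she follows in every network. With a probability of order $\delta$ she receives a weak signal, which she can follow only if she has her target neighborhood. The last agent's signal is geometrically distributed, and this puts her error probability in closed form. Networks are ranked by a polynomial in $\delta$. Its constant term penalizes each missing link into the last agent. Its linear term charges a separate penalty for each predecessor with the wrong neighborhood. All agents are thus treated at once and on one scale.

The construction of NSSS gives different agents different priors. As an extension, Proposition~\ref{prop:common} shows that a common prior suffices.

\subsection{Literature}

The framework goes back to \citet{banerjee}, \citet{bhw}, and \citet{smith}, and was extended to general networks by \citet{acemoglu}, among others. \citet{sgroi} shows that isolating early movers can help later ones. \citet{sugano} chooses neighborhoods so that some agents keep responding to their signals, in order to obtain asymptotic learning. \citet{seo} study how predecessors' priors affect the last agent in a fixed network.

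The closest work is NSSS. The theorem and the argument for necessity are theirs, and we borrow two devices from them. The first, from the proof of their Theorem~1, is to tune an agent's prior so that two weak signals lead to different actions only after one target observation. The second, from the proof of their welfare result (their Proposition~1), is to mix a rare component into binary signals whose strength grows so fast that every agent follows them. That proof also uses test signals, nested scales, and a generic perturbation. What we add is the geometric signal for the last agent, together with a symmetry that makes herding on either action equally costly to her. These two features replace the test signals, the nested scales, and the perturbation.

The geometric signal turns the last agent's error probability into an exponential loss. The ideas behind this step are known in statistics. \citet{kailath} and \citet{poor} use the Bhattacharyya distance and related divergences as design criteria, \citet{liese} write divergences as mixtures of Bayes errors, and \citet{nguyen} relate the exponential loss to the Hellinger distance. Our proofs do not invoke any result from these papers or from NSSS.

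\section{Illustrative Example}

The mechanism is already visible with three agents. States and actions are $\pm1$, and we measure evidence by its \emph{score}, that is, half its log likelihood ratio.

\begin{example}
Agent $1$ has prior $1/2$ and receives a signal with score $\pm4$ or, rarely, $\pm1$. Agent $2$ receives a signal with score $\pm16$ or, rarely, $\pm1$. Agent $3$ observes both actions. Since weak signals are rare, the actions have scores close to $4a_1$ and $16a_2$. Should agent $2$ observe agent $1$?

Consider two choices of agent $2$'s prior odds. The table shows what she does after a weak signal. She follows a strong signal in every case.
\begin{center}
\begin{tabular}{lcc}
\toprule
Agent $2$ observes & Prior odds $e^{-8}$ & Prior odds $1$\\
\midrule
nothing & chooses $-1$ & follows her signal\\
$a_1=+1$ & follows her signal & chooses $+1$\\
$a_1=-1$ & chooses $-1$ & chooses $-1$\\
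\bottomrule
\end{tabular}
\end{center}
When agent $2$'s signal is weak, agent $3$ misreads it as $16a_2$. She is off by $15$ if the action agrees with the signal, and by $17$ otherwise. We will give agent $3$ a signal under which a misreading of size $d$ costs her in proportion to $\cosh d$. The two weak signals together then cost $2\cosh15$ if agent $2$ follows them. They cost $\cosh15+\cosh17$ if she ignores them, \emph{whichever action she takes}. Hence the link from agent $1$ to agent $2$ strictly helps agent $3$ under the first prior and strictly hurts her under the second. \qed
\end{example}

\section{Model}

We use the model of NSSS, writing $+1$ for the high state and the high action and $-1$ for the low ones. Agents $1,\dots,N$, with $N\ge3$, move in order. Agent $i$ chooses $a_i\in\{-1,+1\}$ and earns one if $a_i$ equals the state $\theta\in\{-1,+1\}$, and zero otherwise. Her prior probability of $\theta=+1$ is $\mu_i\in(0,1)$.

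Before moving, agent $i$ sees a private signal $s_i\in S_i$ with distribution $\pi_i(\cdot\mid\theta)$. Signals are independent given $\theta$. She also sees the action of each agent in her neighborhood $\cN_i\subseteq\{1,\dots,i-1\}$. The profile $\cN=(\cN_i)_i$ is the \emph{network}. The pair $(\mu,\Pi)$, where $\mu=(\mu_i)_i$ and $\Pi=(S_i,\pi_i)_i$, is the \emph{informational environment}. Both are commonly known.

In equilibrium each agent updates her own prior by Bayes' rule and chooses the action that is more likely to be correct, with ties going to $-1$. This determines play recursively. Let $V_N(\cN,\mu,\Pi)$ be the equilibrium probability that $a_N=\theta$, computed under the prior $\mu_N$.

\section{Main Analysis}

\subsection{Rationalizable Networks}

\begin{definition}
An environment $(\mu,\Pi)$ \emph{rationalizes} $\tN$ if $\tN$ is the only maximizer of $V_N(\cdot,\mu,\Pi)$ among all networks. If some environment does so, $\tN$ is \emph{rationalizable}.
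\end{definition}

\begin{theorem}[NSSS, Theorem 1]\label{thm:main}
The rationalizable networks are exactly those in which agent $N$ observes all of the agents $1,\dots,N-1$.
\end{theorem}

The proof in Appendix~\ref{app:main} extends the example. Agent $j$'s strong signals have scores $\pm4^j$. The score of an observation, written in base four, then identifies both the neighborhood and the actions seen. So a prior can be chosen to cancel exactly one observation, and only after that observation does the agent follow a weak signal. Lemma~\ref{lem:eq} shows that this is the equilibrium in every network, and Lemma~\ref{lem:payoff} computes agent $N$'s payoff. It then remains to compare two coefficients of a polynomial.

\subsection{Common Priors}

The priors serve only to place each agent's cutoff between her two weak signals. One can instead leave the cutoff where it is and move the signals.

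\begin{proposition}\label{prop:common}
Every network in which agent $N$ observes all of the agents $1,\dots,N-1$ is rationalized by an environment with $\mu_1=\dots=\mu_N=1/2$.
\end{proposition}

Thus differences in private information alone can make any pattern of links among the predecessors uniquely optimal.

\section{Conclusion}

The characterization of rationalizable networks follows from one explicit environment and a first-order comparison. In that environment all signals are finite and bounded, and no agent is ever indifferent, so the tie-breaking rule plays no role. The agents' signals differ greatly in strength, however. Our argument therefore does not replace the constructions of NSSS for the star and complete networks, in which all agents have the same information structure. Nor does it address their separate result on weighted welfare.

\appendix
\section{Proofs of Theorem \ref{thm:main} and Proposition \ref{prop:common}}

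\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

Fix a target $\tN$ with $\tN_N=\{1,\dots,N-1\}$. Put $w_i=4^i$ for $i\le N$, $b_i=\sum_{j\in\tN_i}w_j$ for $i<N$, and $b_N=0$. For $\delta>0$, define the environment by
\[
\frac{\mu_i}{1-\mu_i}=e^{-2b_i},\qquad
\pi_i(s\mid\theta)=\frac{m_i(s)\,e^{\theta s}}{Z_i},
\]
where $Z_i$ is a normalizing constant and the signals are as follows.
\begin{itemize}
\item Agent $i<N$ has two \emph{strong} signals $\pm w_i$, with $m_i=1$, and two \emph{weak} signals $\pm1$, with $m_i=\delta$.
\item Agent $N$'s signals are the odd integers between $-w_N$ and $w_N$, with $m_N=1$.
\end{itemize}
By symmetry $Z_i$ is the same in both states, so signal $s$ has likelihood ratio $e^{2s}$.

In any network $\cN$, let $X_i=\sum_{j\in\cN_i}w_ja_j$. For every $i$ and every observation,
\begin{equation}\label{eq:bound}
X_i-b_i\text{ is even}\quad\text{and}\quad|X_i-b_i|<w_i,
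\end{equation}
and, for $i<N$,
\begin{equation}\label{eq:key}
X_i=b_i\quad\Longleftrightarrow\quad\cN_i=\tN_i\ \text{ and }\ a_j=+1\text{ for all }j\in\tN_i.
\end{equation}
Indeed, $X_i-b_i=\sum_{j<i}d_j$, where $d_j=w_ja_j\one\{j\in\cN_i\}-w_j\one\{j\in\tN_i\}$ and the second term is dropped if $i=N$. Each $d_j$ is even, and either $d_j=0$ or $w_j\le|d_j|\le3w_j$. The inequality $3\sum_{j<k}w_j<w_k$ gives \eqref{eq:bound}. It also shows that the last nonzero $d_j$ outweighs all earlier ones together. So the sum vanishes only if every $d_j$ does, which is \eqref{eq:key}.

\begin{lemma}\label{lem:eq}
For all small $\delta>0$ and every network, each agent's equilibrium action is
\begin{equation}\label{eq:rule}
a_i=\sgn(s_i+X_i-b_i).
\end{equation}
In particular, $w_ia_i=s_i$ whenever agent $i<N$ receives a strong signal.
\end{lemma}

\begin{proof}
By \eqref{eq:bound}, the number $s_i+X_i-b_i$ is odd if $s_i$ is odd, and has the sign of $s_i$ if $s_i$ is strong. So it is never zero, and rule \eqref{eq:rule} follows strong signals.

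Let everyone use this rule, which does not involve $\delta$. The probability of any observation in either state is continuous in $\delta\ge0$. At $\delta=0$, the actions $a_1,\dots,a_{N-1}$ are independent given $\theta$, with $\mathbb P(a_j\mid\theta)=e^{\theta w_ja_j}/Z_j$. Each observation of agent $i$ then has positive probability and likelihood ratio $e^{2X_i}$. Hence, as $\delta\to0$, her posterior odds converge to $e^{2(s_i+X_i-b_i)}\ne1$.

There are finitely many networks, agents, observations, and signals. For small $\delta$, rule \eqref{eq:rule} is therefore each agent's unique best reply in every case when her predecessors use it. By induction on $i$, it is the equilibrium.
\end{proof}

From now on, $\delta$ is as in Lemma~\ref{lem:eq}. In a given network, the predecessors' signals $\mathbf s=(s_1,\dots,s_{N-1})$ determine $X_N$. Let $k(\mathbf s)$ be the number of weak signals in $\mathbf s$, and define
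\[
D_{\cN}(\mathbf s)=\sum_{i<N}s_i-X_N,\qquad
G(\cN)=\sum_{\mathbf s}\delta^{k(\mathbf s)}\cosh D_{\cN}(\mathbf s).
\]
Here $D_{\cN}$ is agent $N$'s misreading of her predecessors' signals. It does not depend on $\delta$, so $G(\cN)$ is a polynomial in $\delta$.

\begin{lemma}\label{lem:payoff}
$V_N(\cN,\mu,\Pi)=A-B\,G(\cN)$, where $A$ and $B>0$ do not depend on $\cN$.
\end{lemma}

\begin{proof}
Given $\theta$ and $\mathbf s$, the variable $t=\theta s_N$ takes each odd value between $-w_N$ and $w_N$ with probability proportional to $e^t$, and hence to $e^{t+1}-e^{t-1}$. Agent $N$ errs exactly when $t<-\theta X_N$. By \eqref{eq:bound}, this cutoff is even and lies between $-w_N$ and $w_N$, so the sum telescopes:
\[
\mathbb P(a_N\ne\theta\mid\theta,\mathbf s)=\frac{e^{-\theta X_N}-e^{-w_N}}{e^{w_N}-e^{-w_N}}.
\]
It remains to take expectations. With $Z=\prod_{i<N}Z_i$ and $\mu_N=1/2$,
\[
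\mathbb E\bigl[e^{-\theta X_N}\bigr]
=\frac12\sum_{\theta=\pm1}\sum_{\mathbf s}\frac{\delta^{k(\mathbf s)}}{Z}\,e^{\theta\sum_{i<N}s_i}\,e^{-\theta X_N}
=\frac{G(\cN)}{Z}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For sufficiency, take any $\cN\ne\tN$. We show that $G(\cN)>G(\tN)$ for all small $\delta$. Since there are finitely many networks, Lemma~\ref{lem:payoff} then shows that one environment rationalizes $\tN$.

\emph{Case (i): $\cN_N\ne\tN_N$.} The constant term of $G$ comes from the profiles with no weak signal. On these, $D_{\tN}=0$, while $D_{\cN}=\sum_{j<N,\,j\notin\cN_N}s_j$, which is nonzero when all signals are positive. So $G(\cN)$ has the strictly larger constant term.

\emph{Case (ii): $\cN_N=\tN_N$.} The constant terms now agree, and we compare the coefficients of $\delta$. Fix an agent $i<N$ and strong signals for all other predecessors. They follow these signals, so in either network the misreading is $s_i-w_ia_i$, where $s_i=\pm1$. If $X_i=b_i$, then $a_i=s_i$. Otherwise $|X_i-b_i|\ge2$, and $a_i$ does not depend on $s_i$. As $\cosh$ is even, the two values of $s_i$ together contribute
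\begin{equation}\label{eq:pair}
\begin{cases}
\cosh(w_i-1)+\cosh(w_i-1)&\text{if }X_i=b_i,\\
\cosh(w_i-1)+\cosh(w_i+1)&\text{otherwise.}
\end{cases}
\end{equation}
If $\cN_i=\tN_i$, the contribution is the same in both networks. If $\cN_i\ne\tN_i$, then by \eqref{eq:key} the network $\cN$ always gives the larger value in \eqref{eq:pair}, whereas $\tN$ gives the smaller one when all other signals are positive. Since $\cN_i\ne\tN_i$ for some $i<N$, the coefficient of $\delta$ is strictly larger in $G(\cN)$.

For necessity, take any environment and any network in which agent $N$ misses some predecessor. Adding that link leaves all earlier behavior unchanged, and her old strategy remains available. Her payoff cannot fall, so the original network is not the only maximizer.
\end{proof}

\subsection{Proof of Proposition \ref{prop:common}}

\begin{proof}
Keep $w_i$, $b_i$, and agent $N$'s signal, and set every prior to $1/2$. For $i<N$, put $u_i=w_i+b_i$. Give agent $i$ the strong signals $\pm u_i-b_i$ and the weak signals $\pm1-b_i$, with $\pi_i(s\mid\theta)=m_i(s)e^{\theta s}$ and $m_i=\delta$ on the weak signals. The weights of the two strong signals must solve the two linear equations $\sum_s m_i(s)e^{\pm s}=1$. The determinant is $2\sinh(2u_i)\ne0$, so the solution is unique and affine in $\delta$. At $\delta=0$ it is
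\[
m_i(u_i-b_i)=\frac{\sinh(w_i+2b_i)}{\sinh(2u_i)},\qquad
m_i(-u_i-b_i)=\frac{\sinh w_i}{\sinh(2u_i)}.
\]
Both weights are thus positive and bounded away from zero for small $\delta$.

Redefine $X_i=\sum_{j\in\cN_i}(u_ja_j-b_j)$. Then $X_i-b_i=\sum_{j<i}d_j$ with
\[
d_j=(u_ja_j-b_j)\one\{j\in\cN_i\}-w_j\one\{j\in\tN_i\},
\]
where the second term is again dropped if $i=N$. Each $d_j$ is one of the even numbers $0$, $\pm w_j$, $-w_j-2b_j$, and $-2w_j-2b_j$. Since $3b_j<w_j$, every nonzero $d_j$ satisfies $w_j\le|d_j|\le3w_j$. So \eqref{eq:bound} and \eqref{eq:key} hold as before.

Consider the rule
\[
a_i=\sgn(s_i+X_i)=\sgn\bigl((s_i+b_i)+(X_i-b_i)\bigr).
\]
The number $s_i+b_i$ is either odd or equal to $\pm u_i$, and $u_i\ge w_i$. By \eqref{eq:bound} there are no ties, and $u_ia_i-b_i=s_i$ after a strong signal. At $\delta=0$, each observation therefore has positive probability and likelihood ratio $e^{2X_i}$. Posterior odds converge to $e^{2(s_i+X_i)}$ as $\delta\to0$, so the proof of Lemma~\ref{lem:eq} shows that this rule is the equilibrium for small $\delta$. The proof of Lemma~\ref{lem:payoff} then applies with $Z=1$ and
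\[
G(\cN)=\sum_{\mathbf s}\Bigl(\prod_{i<N}m_i(s_i)\Bigr)\cosh D_{\cN}(\mathbf s).
\]

Take $\cN\ne\tN$. If $\cN_N\ne\tN_N$, Case (i) above shows that $G(\cN)-G(\tN)$ has a positive limit as $\delta\to0$. If $\cN_N=\tN_N$, the terms with no weak signal coincide, and the terms with two or more are $O(\delta^2)$. When only agent $i$'s signal is weak, the misreading is $(s_i+b_i)-u_ia_i$, where $s_i+b_i=\pm1$. Her two weak signals therefore contribute \eqref{eq:pair}, with $u_i$ in place of $w_i$, multiplied by $\delta\prod_{j<N,\,j\ne i}m_j(s_j)$. The comparison in Case (ii) gives $G(\cN)-G(\tN)=c\delta+O(\delta^2)$ with $c>0$. Hence the environment rationalizes $\tN$ for all small $\delta$.
\end{proof}

\end{document}
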